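\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\vp}{\varphi}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Hom}{\operatorname{Hom}}
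\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Bc}{B^+_{\mathrm{cris}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\rep}[1]{\langle #1\rangle}

\title[Mazur--Tate elements beyond the Fontaine--Laffaille range]{Mazur--Tate elements of non-ordinary modular forms beyond the Fontaine--Laffaille range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $f$ be a newform of weight $k\ge3$, level prime to $p$ and slope $r\ge1$. We give a closed formula in $k$ and $r$ for the growth rate of the $\lambda$-invariants of the Mazur--Tate elements of $f$. The weight is unrestricted. The formula covers every slope larger than $\ce{(k-1)/(p+1)}$ and, as $k\to\infty$, all but a proportion $O(1/p)$ of the smaller ones. Under a mild local condition, it holds on the layers of at least one parity with no assumption on $\mu$-invariants. When $f$ is congruent to a form of weight between $3$ and $p$ with vanishing signed $\mu$-invariants, it holds on all high layers and decides which of two patterns $f$ follows.
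\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $f=\sum a_nq^n$ be a cuspidal newform of weight $k$, level $\Gamma_1(N)$ and character $\epsilon$, where $p\nmid N$. We regard the $a_n$ as elements of $\overline\Q_p$ and normalize the valuation by $v(p)=1$. Put
\[
h=k-1,\qquad r=v(a_p),
\]
and suppose that the slope $r$ is positive. As in \cite{GL1,GL2}, the roots $\alpha,\beta$ of $X^2-a_pX+\epsilon(p)p^h$ are assumed distinct. Let $K/\Q_p$ be a finite extension containing $\alpha$, $\beta$ and the $a_n$, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. The Galois representation $\rho_f$ is normalized to have determinant $\epsilon\chi_{\mathrm{cyc}}^h$.

Let $\omega$ be the Teichm\"uller character and fix $0\le i\le p-2$. We study the Mazur--Tate elements $\Theta_n(f)=\Theta_n(f,\omega^i)\in\cO[G_n]$, where $G_n\cong\Z/p^n\Z$ is the $n$-th finite quotient of the Galois group of the cyclotomic $\Z_p$-extension of $\Q$. Gajek-Leonard and Lei \cite[Theorem~A]{GL1} proved that if $k\le p$ and the two signed $p$-adic $L$-functions of $f$ have the same finite $\mu$-invariant, then $\mu(\Theta_n(f))$ is eventually equal to it and
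\begin{equation}\label{eq:GL}
\lambda(\Theta_n(f))=(k-1)q_n+\lambda^\star(f),\qquad n\gg0.
\end{equation}
Here $q_n=\fl{p^n/(p+1)}$, and $\star$ is $\sharp$ for even $n$ and $\flat$ for odd $n$. They have since treated $k=p+1$ \cite{GL2}.

In higher weight, formulas are known when $a_p=0$ \cite{Gaj}. They are also known for forms congruent to a form of small weight, provided that $k$ is at most about $p^2$ or $r$ is at most about $p$; see \cite[Theorems 1 and 2]{PW} and \cite[Theorems B and C]{GL1}. Both of these papers give examples just outside their range in which $\lambda$ grows at a different rate.

The purpose of this article is to compute that rate with no bound on $k$ or $r$. Let $s_0=1/(p-1)$, and let $\rep{x}$ be the element of $[s_0,s_0+1)$ congruent to $x$ modulo $\Z$. For a rational number $a$ with $0<a\le h/(p^2-1)$, set
\[
b=\frac h{p-1}-a,\quad d=b-a,\quad m=b-pa,\quad
t=\fl{(p-1)a}+v\left(\frac{\fl d!\,\fl{pd}!}{\fl m!\,\ce{m+h-1}!}\right).
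\]
Thus $m\ge0$, $a=\frac{h-(p-1)m}{p^2-1}$ and $d=\frac{h+2m}{p+1}$. We call $a$ \emph{non-resonant} if $h\ge p+1$ and
\begin{equation}\label{eq:nr}
(p+1)|d-u|-4\fl{|d-u|}\ge 2v(u)+3\qquad\text{for all integers }u\ge1.
\end{equation}

\begin{definition}\label{def:reg}
The pair $(k,r)$ is \textbf{regular}, with \textbf{growth rate} $c$, in each of the following cases.
\begin{enumerate}
\item[(I)] $r>\frac h{p+1}$ and $r\ge\ce{\frac h{p+1}}$. Here $c=\big\langle\frac{ph}{p^2-1}\big\rangle$.
\item[(II)] $t-v(m+h)<r<t+1+v(m)$ for a non-resonant $a$ with $m\in\Z$. Here
\[
c=\begin{cases}\rep a&\text{if }r\le t,\\
\max\{\rep a,\rep{pa}\}&\text{if }t<r<t+1,\\
\rep{pa}&\text{if }r\ge t+1.\end{cases}
\]
\item[(III)] $r=t$ for a non-resonant $a$ with $(p-1)a\in\Z$. Here $c$ stands for one of $\rep a$ and $\rep b$.
\end{enumerate}
\end{definition}

For fixed $k$, the slopes that are not regular are covered by $O(k/p^2+\log k)$ intervals of length one (Proposition~\ref{prop:size}). We also need the following hypothesis.
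\begin{enumerate}
\item[\textbf{(na)}] No Jordan--H\"older factor of $\overline\rho_f|_{G_{\Q_p}}$ is a power of $\omega$.
\end{enumerate}
It is automatic in case (II), and in case (I) when $p+1\nmid h$ (Corollary~\ref{cor:lattice}).

\begin{lthm}[Theorem~\ref{thm:main}]\label{thmA}
Suppose that $k\ge3$, $r\ge1$, $(k,r)$ is regular and \textbf{(na)} holds. There are $\mu\in\Z$ and $\ell^\sharp,\ell^\flat\in\Q\cup\{\infty\}$, not both infinite, such that
\[
\mu(\Theta_n(f))=\mu\qquad\text{and}\qquad\lambda(\Theta_n(f))=c\,(p^n-p^{n-1})+\ell^\star
\]
for all $n\gg0$ with $\ell^\star\neq\infty$. In case \textup{(III)} we have $\ell^\sharp=\ell^\flat$, so this holds for all $n\gg0$.
\end{lthm}

The numbers $\ell^\sharp$ and $\ell^\flat$ are the valuations of two coordinates of the reduction of Kato's zeta element, and they play the role of the signed $\lambda$-invariants. If $3\le k\le p+1$, every $r\ge1$ falls under (I) with $c=ph/(p^2-1)$, which gives the main term of \eqref{eq:GL}.

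\begin{example}
For $p=3$, $k=18$ and $r=5$, case (I) gives $c=11/8$. This accounts for the growth $\lambda(\Theta_n(f))=3^n-3^{n-2}+q_{n-2}$ in the exceptional example of \cite[\S7]{PW}.
\end{example}

Our second result extends \cite[Theorems B and C]{GL1} to all regular pairs with $r\ge1$. A second pattern appears, and $c$ tells us when.

\begin{lthm}[\S\ref{sec:cong}]\label{thmB}
Suppose that $k\ge3$, $r\ge1$ and $(k,r)$ is regular. Let $g$ be a non-ordinary newform of level $\Gamma_1(N)$ and weight $k_g$ such that
\begin{enumerate}
\item[(i)] $2<k_g<p+1$ and the signed $\mu$-invariants of $g$ at $\omega^i$ vanish,
\item[(ii)] $a_l(f)\equiv a_l(g)\bmod\varpi$ for every prime $l$.
\end{enumerate}
Then $c$ equals $\frac{p(k_g-1)}{p^2-1}$ or $1+\frac{k_g-1}{p^2-1}$. For all $n\gg0$, $\mu(\Theta_n(f))$ is constant and
\[
\lambda(\Theta_n(f))=\begin{cases}\lambda(\Theta_n(g))&\text{if }c<1,\\
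p^n-p^{n-1}+\lambda(\Theta_{n-1}(g))&\text{if }c>1.\end{cases}
\]
In case \textup{(II)} with $p\nmid m(m+h)$, the second alternative always holds.
\end{lthm}

The second pattern was observed numerically in \cite[\S6]{GL1} for $p=5$, $k=16$ and $r=3$, where our formula gives $c=9/8$. By the last assertion it is the generic behavior in case (II), although the theorems of \cite{GL1} see only the first.

\begin{remark}
We do not obtain a formula for every $f$. The slopes that are not regular remain open. In particular, (II) and (III) are empty for $p=3$, and (II) can occur in Theorem~\ref{thmB} only if $4\le k_g\le p-1$. For $r<1$ we add nothing to \cite{PW,GL1}. In case (III), the zeta element decides between the two values of $c$. In cases (I) and (II), we do not prove unconditionally that $\ell^\sharp$ and $\ell^\flat$ are both finite; this is the counterpart of the hypothesis on $\mu$-invariants in \eqref{eq:GL}.
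\end{remark}

The proof identifies $c$ with the leading exponent of a Hodge--Tate period of $\rho_f$. We expand crystalline periods as Hahn series, as is done for $p$-adic numbers and Witt vectors in \cite{Poo,Ked}. Frobenius then rescales exponents, the Hodge filtration becomes a vanishing of moments, and Lagrange interpolation locates the dominant terms. The passage to Mazur--Tate elements uses the framework of \cite{LLZ}.

Since $c$ determines the tame inertia weights of $\overline\rho_f$, the local computation is related to the work on reductions of crystalline representations, for example \cite{BL,BGR,BGV}. The threshold $h/(p+1)$ goes back to Gouv\^ea \cite{Gou}. The numbers $t$ resemble the ghost slopes of \cite{BP}, and resonance resembles the near-Steinberg ranges of \cite{LTXZ}. None of these results is used below.

\section{Preliminaries}

We write $\omega_n=(1+\pi)^{p^n}-1$, $\Phi_n=\omega_n/\omega_{n-1}$ and $\phi(p^n)=p^n-p^{n-1}$. A bar denotes reduction modulo $\varpi$.

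\subsection{Mazur--Tate elements and Iwasawa invariants}
Let $\vp_f^\pm$ be the modular symbols of $f$, normalized cohomologically as in \cite[\S2.2]{PW}. Let $[x]$ be the value of the polynomial $(\vp^+_f+\vp_f^-)(\{\infty\}-\{x\})$ at $(0,1)$. Identify $G_n$ with the classes $1+px$ modulo $p^{n+1}$. Then
\[
\Theta_n(f)=\sum_{x\in\Z/p^n\Z}\vartheta_{n,x}\,\sigma_{1+px},\qquad
\vartheta_{n,x}=\sum_{\zeta\in\mu_{p-1}}\zeta^i\left[\frac{\zeta(1+px)}{p^{n+1}}\right].
\]
The $\mu$-invariant of $\Theta\in\cO[G_n]$ is the exponent of the largest power of $\varpi$ dividing it. The $\lambda$-invariant is the order of $\varpi^{-\mu}\Theta$ with respect to the maximal ideal of $\F[G_n]$. We use the same definitions in $\cO[\pi]/\omega_n$.

\begin{lemma}\label{lem:add}
The element $A_n(f)=\sum_x\vartheta_{n,x}(1+\pi)^x$ of $\cO[\pi]/\omega_n$ has the same Iwasawa invariants as $\Theta_n(f)$.
\end{lemma}
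\begin{proof}
The linear isomorphism $\sigma_{1+px}\mapsto(1+\pi)^x$ preserves $\mu$. It turns multiplication by $\sigma_{1+p}$ into $P(\pi)\mapsto(1+\pi)P((1+\pi)^{1+p}-1)$, which preserves each ideal $(\pi^j)$ modulo $\varpi$. As $\F[G_n]$ has only one ideal of each codimension, $\lambda$ is preserved too.
\end{proof}

\subsection{Wach modules and the zeta element}
Let $V=\rho_f|_{G_{\Q_p}}$ and $D=D_{\mathrm{cris}}(V^\vee)$, and let $\be$ span $\Fil^hD$. Since $r>0$, the vectors $\be,\vp\be$ form a basis of $D$. Evaluation at $\be$ identifies $V=\Hom_{\vp,\Fil}(D,K\otimes\Bc)$ with
\begin{equation}\label{eq:V}
\{\xi\in K\otimes\Fil^h\Bc:\ \vp^2\xi-a_p\vp\xi+\epsilon(p)p^h\xi=0\}.
\end{equation}
The \emph{Hodge--Tate period map} is the Galois-equivariant map
\[
H:V\to K\otimes_{\Q_p}\Cp,\qquad H(\xi)=\theta(\vp\xi).
\]

Let $T\subset V$ be a stable lattice. We recall some properties of its Wach module $\NN\subset\DD(T)$ from \cite{Ber03,Ber04}; see also \cite[\S\S2--3]{LLZ}. It is free of rank two over $\cO[[\pi]]$ and is stable under $\psi$ and $\Z_p^\times$. Its reduction is a lattice in $\DD(\overline T)$, and $\pi^h\NN\subset T\otimes\Ainf$. Each $y\in\NN$ may be viewed as a linear map from $D$ to the power series in $\pi$ that converge on the open unit disc, and $(\psi y)(x)=\psi(y(\vp x))$. We put
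\[
A_n(y)=y(\vp^{n+1}\be)\bmod\omega_n\ \in K[\pi]/\omega_n.
\]
This is $\cO[[\pi]]$-linear in $y$, and $A_n(\psi y)=\psi(A_{n+1}(y))$.

Kato's reciprocity law \cite[Theorems 12.5 and 16.6]{Kat}, in the form given in \cite[\S3]{LLZ}, provides $z\in\NN[1/p]^{\psi=1}$ with the following property. The values of $(1-\vp)z$ at the eigenvectors $\be_\alpha=\vp\be-\beta\be$ and $\be_\beta=\vp\be-\alpha\be$ are the Mellin transforms of the $p$-adic $L$-functions $L_p(f,\alpha)$ and $L_p(f,\beta)$ of \cite{MTT}. Explicitly, let $\mathcal M_n=\sum_{x\in(\Z/p^n\Z)^\times}[x/p^n](1+\pi)^x$. Then for $\Upsilon\in\{\alpha,\beta\}$ and $n\ge1$,
\begin{equation}\label{eq:kato}
((1-\vp)z)(\be_\Upsilon)\equiv\Upsilon^{-n-1}\mathcal M_{n+1}-\epsilon(p)p^{h-1}\Upsilon^{-n-2}\Phi_{n+1}\mathcal M_n\mod\omega_{n+1}.
\end{equation}

\begin{lemma}\label{lem:zeta}
Suppose that $k\ge3$ and \textbf{(na)} holds. Let $\NN'=\sum_{j\ge0}\psi^j(\pi^h\NN)$. There are $y\in\NN'\setminus\varpi\NN$ and $C\in K^\times$ such that $A_n(f)=C\,A_n(y)$ for all $n\ge1$.
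\end{lemma}
\begin{proof}
We have $(\alpha-\beta)\vp^{n+2}\be=\alpha^{n+2}\be_\alpha-\beta^{n+2}\be_\beta$, so \eqref{eq:kato} gives
\[
((1-\vp)z)(\vp^{n+2}\be)\equiv\mathcal M_{n+1}\mod\omega_{n+1}.
\]
The $\omega^i$-component of $z$ is nonzero, because the twisted values $L(f,\chi,1)$ are nonzero for $k\ge3$. Replace $z$ by a multiple of this component lying in $\NN\setminus\varpi\NN$, and let
\[
y=\psi((1+\pi)^{-1}z)=\psi((1+\pi)^{-1}(1-\vp)z).
\]
The congruence above shows that $A_n(f)=C\,A_n(y)$ for a constant $C\ne0$.

Suppose that $\overline y=0$. Applying $\mu_{p-1}\subset\Z_p^\times$ gives $\psi((1+\pi)^{-\zeta}\overline z)=0$ for all $\zeta\in\mu_{p-1}$, so $\overline z=\vp\psi\overline z=\vp\overline z$. But $\DD(\overline T)^{\vp=1}=H^0(\Q_p(\mu_{p^\infty}),\overline T)$ vanishes by \textbf{(na)}. Hence $\overline y\neq0$.

Since $\NN'$ is a $\psi$-stable $\cO[[\pi]]$-module, it remains to prove that $z\in\NN'$. The cokernel of $\psi-1$ on $\DD(\overline T)$ is dual to $H^0(\Q_p(\mu_{p^\infty}),\overline T^\vee(1))$ \cite[\S II]{CC}, which also vanishes. So $\psi-1$ is surjective on the quotient $E$ of $\DD(\overline T)$ by the image of $\NN'$.

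High powers of $\psi$ send any given element of $\DD(\overline T)$ into $\pi^{-1}\overline\NN$. Thus $E$ is finite modulo its $\psi$-power torsion, and it follows that $\psi-1$ is injective on $E$. It is then bijective on the finite module $\NN/(\NN'+\varpi\NN)$. By Nakayama's lemma it is surjective, hence injective, on the finitely generated $\cO$-module $\NN/\NN'$. Therefore $z\in\NN'$.
\end{proof}

\subsection{Hahn expansions}
Let $\breve K=K\otimes_{\Z_p}W(\overline\F_p)$, with its $K$-linear Frobenius $\sigma$. This is a finite product of fields, and $v$ denotes the least valuation of a component. It takes values in $v(K)$ and is preserved by $\sigma$.

\begin{lemma}\label{lem:hahn}
There are injective $\breve K$-linear expansions
\[
\xi\mapsto\sum_{s\in\Q_{\ge0}}\xi_sU^s\quad(\xi\in K\otimes\Bc),\qquad
x\mapsto\sum_{s\in\Q\cap[s_0,s_0+1)}x_sp^s\quad(x\in K\otimes\Cp)
\]
into formal sums with coefficients in $\breve K$, with the following properties.
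\begin{enumerate}
\item For each $B\in\R$, the set $\{s:v(\xi_s)+s<B\}$ is bounded and well-ordered. It is empty for $B\ll0$.
\item $(\vp\xi)_{ps}=\sigma(\xi_s)$ and $\theta(\xi)_s=\sum_{j\in\Z}\xi_{s+j}p^j$.
\item If $\xi\in\Fil^h$, then $\sum_{j\in\Z}\xi_{s+j}p^jP(j)=0$ for all $s$ and all $P\in\Q[X]$ of degree $<h$.
\item For $x\in\Cp$ we have $v(x)=\min_s(v(x_s)+s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $K=\Q_p$. The Hahn series field $\overline\F_p((U^\Q))$ is complete and algebraically closed (see \cite{Poo}), so $\Cp^\flat$ embeds in it over $\overline\F_p$ with $p^\flat\mapsto U$. The Witt vectors of its valuation ring form the $p$-adic completion of $W(\overline\F_p)[[U^{\Q_{\ge0}}]]$, with Frobenius as in (2). This gives the expansion on $\Ainf$. The series satisfying (1) are complete for the valuation $\inf_s(v(\xi_s)+s)$, which is non-negative on the $U^j/j!$. So the expansion extends continuously to $\Bc$. We put $p^s=\theta(U^s)$.

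The kernel of $\theta$ on $\Ainf$ is generated by $U-p$. Multiplying $\xi$ by $U-p$ has the effect of replacing $P(X)$ by $p(P(X+1)-P(X))$ in (3). Hence the sums in (3) factor through $B_{\mathrm{dR}}^+/\Fil^h$, first on $\Ainf[1/p]$ and then on $\Bc$ by continuity. This proves (3), and shows that (2) defines an expansion on $\Cp$. Property (4) follows by reduction to $\cO_{\Cp}/p=\cO_{\Cp^\flat}/p^\flat$.

Finally, a nonzero $\xi$ is congruent modulo some $\Fil^{j+1}$ to $(U-p)^j\xi'$, with $\xi'\in\Ainf[1/p]$ and $\theta(\xi')\neq0$. For $P=\binom Xj$ the sum in (3) is then $p^j\theta(\xi')_s$, which proves injectivity.
\end{proof}

The \emph{leading exponent} of a nonzero $x\in K\otimes\Cp$ is the least $s$ at which $v(x_s)$ is minimal. By (4), $x$ lies in $\cO\otimes p^{s_0}\cO_{\Cp}$ if and only if every $v(x_s)\ge0$. Let
\[
\mathcal C=\F\otimes_{\F_p}\big(p^{s_0}\cO_{\Cp}/p^{s_0+1}\cO_{\Cp}\big),
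\]
with the valuation $v$ coming from the second factor. If $x$ has a nonzero image $\overline x\in\mathcal C$, its leading exponent is $v(\overline x)$.

\section{Hodge--Tate periods}

This section is local. For two quantities $x,x'\in\breve K$ that depend on $\xi\in V$, we write $x\sim x'$ if $v(x-Cx')>v(x)$ for a constant $C\in K^\times$ independent of $\xi$. Our goal is the following theorem.

\begin{theorem}\label{thm:HT}
Suppose that $(k,r)$ is regular and let $0\ne\xi\in V$. Then $H(\xi)\ne0$, its leading exponent is $c$, and $\sigma^2H(\xi)_c\sim H(\xi)_c$. In case \textup{(III)}, the choice of $c\in\{\rep a,\rep b\}$ depends on $\xi$, and for each choice $\sigma H(\xi)_c\sim H(\xi)_c$.
\end{theorem}

For a function $\Psi$ on $\R$, put $\partial\Psi(s)=\Psi(ps)-\Psi(s)$. We shall weight the coefficient $\xi_s$ by $v(\xi_s)+\Psi(s)$, where $\Psi$ is the sum of a step function and $\eta s$ for some $\eta>0$. By Lemma~\ref{lem:hahn}(1), such a weight attains its minimum on any bounded interval.

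The basic examples are
\begin{equation}\label{eq:Psi0}
\Psi_0(s)=\eta s+\eta'\fl{s-s_1}+(1-\eta-\eta')\fl{s-s_0},
\end{equation}
where $s_1\in\frac1{p-1}\Z$, $\eta>0$, $\eta'\ge0$ and $\eta+\eta'<1$. They satisfy $\Psi_0(s+1)=\Psi_0(s)+1$. Both $\Psi_0$ and $\partial\Psi_0$ are strictly increasing, the latter because $\fl{px}-\fl x$ is non-decreasing. We always arrange that
\begin{equation}\label{eq:flat}
\Psi_0(s)-\Psi_0(c)<v(\varpi)\qquad\text{for }c\le s<s_0+1.
\end{equation}
It follows that \emph{if $v(x_s)+\Psi_0(s)$ is minimal at $s=c$, then $x$ has leading exponent $c$.}

\subsection{Large slopes}
\begin{proof}[Proof of Theorem~\ref{thm:HT} in case \textup{(I)}]
Let $a=h/(p^2-1)$, so that $p^2a=a+h$. Take $\eta'=0$ and $\eta<v(\varpi)$ in \eqref{eq:Psi0}. Then $\partial\Psi_0(a)+\partial\Psi_0(pa)=h$. Also $\partial\Psi_0(a)\le\eta\frac h{p+1}+(1-\eta)\ce{\frac h{p+1}}<r$. By \eqref{eq:V},
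\begin{equation}\label{eq:rec}
\sigma^2\xi_s-a_p\sigma\xi_{ps}+\epsilon(p)p^h\xi_{p^2s}=0.
\end{equation}
In particular $\xi_0=0$. For the weight $w(s)=v(\xi_s)+\Psi_0(s)$, this relation gives
\begin{align}
w(s)&\ge\min\{w(ps)+r-\partial\Psi_0(s),\ w(p^2s)+h-\partial\Psi_0(s)-\partial\Psi_0(ps)\},\label{eq:down}\\
w(p^2s)&\ge\min\{w(ps)+r-h+\partial\Psi_0(ps),\ w(s)-h+\partial\Psi_0(s)+\partial\Psi_0(ps)\}.\notag
\end{align}
The increments are positive in the first line for $s<a$, and in the second for $s>a$. Let $w_0$ be the minimum of $w$ on $S=[a,a+h)$. By induction, $w\ge w_0$ everywhere and $w>w_0$ outside $[a,p^2a]$. In particular $w_0$ is finite.

Each class modulo $\Z$ meets $S$ in $h$ consecutive points, so the Lagrange polynomials for these nodes are integer-valued on the class. Apply Lemma~\ref{lem:hahn}(3) to the Lagrange polynomial of a node of weight $w_0$. Some point outside $S$ must also have weight $w_0$, so $w(p^2a)=w_0$.

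Now \eqref{eq:rec} at $s=a$ gives $w(a)=w_0$ and $\sigma^2\xi_a\sim\xi_{p^2a}$. The Lagrange polynomial of the node $a$ takes the value $\pm1$ at $p^2a$, so also $\xi_a\sim\xi_{p^2a}$.

The coefficient $\xi_s$ contributes to $H(\xi)_{\rep{ps}}$ a term of weight $v(\xi_s)+\Psi_0(ps)=w(s)+\partial\Psi_0(s)$. This exceeds $w_0+\partial\Psi_0(a)$ for $s>a$, and by \eqref{eq:down} it does so for $s<a$. Hence $H(\xi)$ has leading exponent $\rep{pa}=c$, and $H(\xi)_c\sim\sigma\xi_a$.
\end{proof}

\subsection{A weight function}
We now assume that (II) or (III) holds. If $m=0$ and (I) holds as well, the two values of $c$ agree, so we exclude that situation. Put
\[
M=m+h=pb-a,\qquad S=[a,pa)\cup[b,pb),\qquad S^\circ=S\setminus\{a,b\}.
\]
Modulo $\Z$, the pair $(pa,pb)$ is congruent to $(b,a)$ in case (II) and to $(a,b)$ in case (III). As $S$ has length $h$, each class modulo $\Z$ meets it in exactly $h$ points. We have $d\ge1$, and by \eqref{eq:nr} the distance from $d$ to $\Z$ is at least $3/(p+1)$. In particular $p\ge5$ and $a\not\equiv b\bmod\Z$.

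For $x\in S$, let $L_x$ be the Lagrange polynomial of $x$ for the nodes $S\cap(x+\Z)$. For $s$ congruent to $a$ or $b$ modulo $\Z$, let
\[
\Pi(s)=\prod_{x\in S^\circ\cap(s+\Z)}(s-x).
\]
On each of these two classes, $\Pi$ is a monic polynomial of degree $h-1$. The $L_x$ need not be integer-valued, and we compensate by modifying the weight.

\begin{proposition}\label{prop:weight}
There are a function $\Psi_0$ as in \eqref{eq:Psi0} satisfying \eqref{eq:flat}, a step function $F$, and numbers $\delta_a,\delta_b\ge0$ such that, with $\Psi=\Psi_0+F$, the following hold.
\begin{enumerate}
\item $v(L_x(s))\ge F(s)-F(x)$ for $x\in S$ and $s\in(x+\Z)\setminus S$.
\item $v(\Pi(s))\ge F(s)-\delta_x$ for $x\in\{a,b\}$ and $s\in x+\Z$, with equality if $s\in\{a,b,pa,pb\}$.
\item The functions $\partial\Psi(s)$, $\Psi_0(ps)-\Psi(s)$ and $\Psi(ps)-\Psi_0(s)$ are strictly increasing.
\item $\partial\Psi(a)=r$ and $\partial\Psi(b)=h-r$.
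\item In case \textup{(II)}, $\delta_a>0$ exactly when $r\le t$, and $\delta_b>0$ exactly when $r\ge t+1$. In case \textup{(III)}, $\delta_a=\delta_b=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the parameters.} Let $\nu=\fl{(p-1)a}$. In case (III), take $\eta'=0$, take $\eta$ small, and set $\tau=\delta_a=\delta_b=0$.

In case (II), write $r=t+\tau+\delta_b-\delta_a$ with $0<\tau<1$ and $\delta_a,\delta_b$ as in (5). We take $\tau$ close to $0$ if $r\le t$, and close to $1$ if $r\ge t+1$. The inequalities in (II) then allow us to write
\[
\delta_a=\sum_{e\ge1}\delta_{a,e},\qquad\delta_b=\sum_{e\ge1}\delta_{b,e},\qquad \delta_{a,e},\delta_{b,e}\in[0,1],
\]
where $\delta_{a,e}=0$ unless $p^e\mid M$, and $\delta_{b,e}=0$ unless $p^e\mid m$ and $p^e\le M$. (If $m=0$, then $r<\nu+1$ because (I) fails, so $r-t-1<v\binom{h-1}\nu\le\fl{\log_pM}$.)

Still in case (II), choose $s_1\in\frac1{p-1}\Z$ strictly between $\rep a$ and $\rep b$; these differ by at least $3/(p+1)$. For small $\eta$, choose $\eta'$ so that $\Psi_0$ increases by $\tau$ from $a$ to the next point of $b+\Z$. If $c$ is the smaller of $\rep a$ and $\rep b$, our choice of $\tau$ makes the increase of $\Psi_0$ between them small. So in both cases \eqref{eq:flat} holds, and
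\begin{equation}\label{eq:dPsi0}
\partial\Psi_0(a)=\nu+\tau,\qquad\partial\Psi_0(b)=h-\nu-\tau.
\end{equation}

\emph{Step 2: the shape of $F$.} For $e\ge1$, let $N_e(s)$ and $N_e^\circ(s)$ be the numbers of points of $s+p^e\Z$ in $S$ and in $S^\circ$. We take $F=\sum_{e\ge1}F_e$, where $F_e$ is a right-continuous step function of period $p^e$. At the four points $s\in\{a,b,pa,pb\}$ we prescribe
\[
F_e(s)=N_e^\circ(s)+\delta_{x,e},\qquad\text{where }x\in\{a,b\},\ s\equiv x\bmod\Z.
\]
These points cut the circle $\R/p^e\Z$ into at least two arcs, and we require $F_e$ to be monotone on each closed arc. For $p^e>M$ the prescribed values vanish, so $F_e=0$.

The function $N_e$ rises by one at $a$ and $b$ and falls by one at $pa$ and $pb$, the jumps cancelling where points coincide. Let $[x,x')$ be one of the arcs and let $j$ be the value of $N_e$ on it. The prescribed values at its ends are as follows.
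\begin{center}
\begin{tabular}{c|ccc}
the end is congruent to&only $a$ or $b$&only $pa$ or $pb$&one of each\\\hline
$F_e(x)$&$j-1$&$j$&in $[j-1,j]$\\
$F_e(x')$&$j$&$j-1$&in $[j-1,j]$
\end{tabular}
\end{center}
Hence
\begin{equation}\label{eq:sandwich}
N_e-1\le F_e\le N_e.
\end{equation}
The table also shows that $F_e$ rises on at most one arc, which joins $a$ and $b$, and falls on at most one arc, which joins $pa$ and $pb$. The rise and the fall are at most one.

\emph{Step 3: properties \textup{(1)}, \textup{(2)} and \textup{(4)}.} We have
\[
v(L_x(s))=\sum_{e\ge1,\ p^e\nmid s-x}\big(N_e(s)-N_e(x)+1\big),
\]
so (1) follows from \eqref{eq:sandwich} and periodicity. Next, $v(\Pi(s))=\sum_eN_e^\circ(s)$. Here $N_e^\circ(s)=N_e(s)$ unless $s\equiv a$ or $b\bmod p^e$, in which case $F_e(s)$ is prescribed. This gives (2). Listing the integral distances from each of the four points to $S^\circ$, we find
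\[
\left|\frac{\Pi(pa)}{\Pi(a)}\right|=\left|\frac{\Pi(b)}{\Pi(pb)}\right|=\frac{\fl d!\,\fl{pd}!}{\fl m!\,\ce{M-1}!}.
\]
Thus $\partial F(a)=-\partial F(b)=t-\nu+\delta_b-\delta_a$, and (4) follows from \eqref{eq:dPsi0}.

\emph{Step 4: placing the jumps.} For $e\ge0$ with $p^e\le M$, call the two half-open arcs $(a,b]$ and $(b,a]$ of $\R/p^e\Z$ the \emph{arcs of level $e$}. The length of such an arc is $L=|d-u|$ for a multiple $u\ge0$ of $p^e$. We claim that
\begin{equation}\label{eq:L}
(p+1)L-4\fl L\ge2e+3.
\end{equation}
For $u\ge1$ this follows from \eqref{eq:nr}. For $u=0$ the left side is at least $2\fl d+3$, and $p^e\le M\le(p+1)d<p^{\fl d+1}$.

To specify $F_e$, it remains to choose the measure given by the upward jumps of $F_e(s)$ and the measure given by the downward jumps of $F_e(ps)$. The first has period $p^e$ and lives on an arc of level $e$. The second has period $p^{e-1}$ and lives on an arc of level $e-1$. Each has a prescribed mass, at most one per period, which may be distributed freely among finitely many points of its arc. So we must choose at most one measure of level $0$ and at most two of each higher level.

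Let $\kappa$ be the measure given by the jumps of $\partial\Psi_0$; it is positive and has period $1$. Property (3) holds as soon as the sum of all our measures is at most $\kappa$. Indeed, the three functions in (3) then have only upward jumps, and they have slope $(p-1)\eta$ elsewhere.

By \eqref{eq:dPsi0}, the increase of $\partial\Psi_0$ along an arc of level $e$ and length $L$ is
\[
(p+1)L-2\fl L-2\tau\quad\text{or}\quad(p+1)L-2\fl L-2(1-\tau)
\]
in case (II), and $(p-1)L$ in case (III). Each of these exceeds $(p+1)L-2\fl L-2$. By \eqref{eq:L}, for small $\eta$ the $\kappa$-mass of the arc is at least $2\fl L+2e+1$.

Choose the measures in order of increasing level, each bounded by what remains of $\kappa$. On an arc of level $e$, the measures of level at most $e$ require a total mass of at most
\[
\ce L+2\sum_{j=1}^e\ce{L/p^j}\le2\fl L+2e+1.
\]
So every choice can be made.
\end{proof}

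\subsection{Small slopes}
\begin{proof}[Proof of Theorem~\ref{thm:HT} in cases \textup{(II)} and \textup{(III)}]
We write (P1)--(P5) for the parts of Proposition~\ref{prop:weight}. By (P3) and (P4), $r<h-r$, so we may assume that $v(\alpha)=r$ and $v(\beta)=h-r$. Put $\xi^\alpha=(\vp-\beta)\xi$ and $\xi^\beta=(\vp-\alpha)\xi$. Then
\[
\sigma\xi^\alpha_s=\alpha\xi^\alpha_{ps},\qquad\sigma\xi^\beta_s=\beta\xi^\beta_{ps},\qquad
0\ne\xi^\alpha-\xi^\beta\in\Fil^h,\qquad\theta(\xi^\beta)=H(\xi).
\]
In particular $\xi_0^\alpha=\xi_0^\beta=0$.

\emph{The dominant coefficients.} Let $w_\alpha(s)=v(\xi^\alpha_s)+\Psi(s)$, and define $w_\beta$ likewise. Then
\[
w_\alpha(ps)=w_\alpha(s)+\partial\Psi(s)-r,\qquad w_\beta(ps)=w_\beta(s)+\partial\Psi(s)-(h-r).
\]
By (P3) and (P4), $\min\{w_\alpha,w_\beta\}$ has a least value $w_0$. Moreover $w_\alpha>w_0$ outside $[a,pa]$ and $w_\beta>w_0$ outside $[b,pb]$, while $w_\alpha(a)=w_\alpha(pa)$ and $w_\beta(b)=w_\beta(pb)$.

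Suppose that $w_0$ is attained at $x\in S^\circ$. Only one of $w_\alpha,w_\beta$ attains it there. Apply Lemma~\ref{lem:hahn}(3) to $\xi^\alpha-\xi^\beta$ and $L_x$. By (P1), $w_0$ is also attained outside $S$. So in any case $w_\alpha(a)=w_0$ or $w_\beta(b)=w_0$.

Next apply Lemma~\ref{lem:hahn}(3) to $\Pi$ on $a+\Z$ and on $b+\Z$. Since $\Pi$ vanishes on $S^\circ$, (P2) shows that in each relation only two coefficients can have weight $w_0$. If one of them does, its term must cancel against the other. In case (II) we obtain $w_\alpha(a)=w_\beta(b)=w_0$ and
\begin{equation}\label{eq:sim}
\xi^\alpha_a\sim\xi^\beta_{pb}\sim\sigma\xi^\beta_b,\qquad\xi^\beta_b\sim\xi^\alpha_{pa}\sim\sigma\xi^\alpha_a.
\end{equation}
In case (III) we obtain $\xi_a^\alpha\sim\xi^\alpha_{pa}\sim\sigma\xi_a^\alpha$ if $w_\alpha(a)=w_0$, and likewise for $\xi^\beta_b$.

\emph{The period.} Let $Q$ be the right-continuous step function that vanishes on $[a,pa)$ and jumps by $\Pi(x)$ at each $x\in b+\Z$ and by $-\Pi(x)$ at each $x\in a+\Z$. It takes a constant value $Q_0\in\Z$ on $[b,pb)$. On any class modulo $\Z$, $Q(s+1)-Q(s)$ is a difference of two monic polynomials of degree $h-1$. So $Q$ is a polynomial of degree $<h$ on the class, and Lemma~\ref{lem:hahn} gives
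\begin{equation}\label{eq:abel}
Q_0\,H(\xi)_{c'}=\sum_{s\in c'+\Z}p^{s-c'}\Big(\xi^\alpha_s\,Q(s)-\xi^\beta_s\,(Q(s)-Q_0)\Big)
\end{equation}
for every rational $c'\in[s_0,s_0+1)$.

Write $Q(s)$ as a sum of jumps $\pm\Pi(x)$, taken over $pa\le x\le s$ or over $s<x\le a$. Let $\delta=\max\{\delta_a,\delta_b\}$. By (P2), the valuation of the term $p^{s-c'}\xi_s^\alpha\Pi(x)$, increased by $\Psi_0(c')+\delta$, is at least
\[
R=v(\xi^\alpha_s)+\Psi_0(s)+F(x).
\]
If $pa\le x\le s$, we use $v(\xi_s^\alpha)\ge w_0-r-\Psi(s/p)$ and the second function in (P3) to get
\[
R\ge w_0-r+\Psi_0(x)-\Psi(x/p)+F(x)=w_0-r+\partial\Psi(x/p)\ge w_0.
\]
Equality requires $s=x=pa$. If $s<x\le a$, we use $v(\xi^\alpha_s)\ge w_0+r-\Psi(ps)$ and the third function in (P3) to get
\[
R>w_0+r+\Psi_0(x)-\Psi(px)+F(x)=w_0+r-\partial\Psi(x)\ge w_0.
\]
The terms involving $\xi^\beta$ obey the same estimates, with $b$ and $h-r$ in place of $a$ and $r$. Therefore
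\[
v(Q_0H(\xi)_{c'})+\Psi_0(c')\ge w_0-\delta.
\]
Only the terms of \eqref{eq:abel} containing $\xi^\alpha_{pa}\Pi(pa)$ and $\xi^\beta_{pb}\Pi(pb)$ can reach this bound, and they lie in different classes. By (P2), such a term reaches it exactly when its coefficient has weight $w_0$ and its class $x+\Z$ has $\delta_x=\delta$.

In case (II), (P5) shows that the bound is reached at $c'=c$. In case (III) it is reached at $\rep a$ or $\rep b$, and we let $c$ be such a point. Hence $Q_0H(\xi)\neq0$, and the leading exponent is $c$ by \eqref{eq:flat}. Finally, $H(\xi)_c\sim\xi^\alpha_{pa}$ or $H(\xi)_c\sim\xi^\beta_{pb}$. The assertions about $\sigma$ now follow from \eqref{eq:sim} and its analogue in case (III).
\end{proof}

\begin{corollary}\label{cor:lattice}
If $(k,r)$ is regular, then $T=H^{-1}(\cO\otimes p^{s_0}\cO_{\Cp})$ is a stable lattice in $V$, and $H$ induces an injection $\overline H:\overline T\to\mathcal C$. Hypothesis \textbf{(na)} holds in case \textup{(II)}, and in case \textup{(I)} if $p+1\nmid h$.
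\end{corollary}
\begin{proof}
The first statement holds because $H$ is injective and equivariant. In cases (I) and (II), $\overline T$ embeds in the graded piece of $\mathcal C$ of valuation $c$. Inertia acts on this piece through the conjugates of a tame character whose order is the denominator of $c$. In the cases listed, this order does not divide $p-1$.
\end{proof}

\section{Mazur--Tate elements of modular forms with regular slope}

We now prove Theorem~\ref{thmA}, whose hypotheses are in force throughout this section. Let $T$ be the lattice of Corollary~\ref{cor:lattice} and let $y$ be given by Lemma~\ref{lem:zeta}. Then $\overline y$ is a nonzero element of $\overline T\otimes_{\F_p}\Cp^\flat$.

Put $\overline T_c=\{\xi\in\overline T:v(\overline H(\xi))\ge c\}$. In cases (I) and (II) this is all of $\overline T$. In case (III), we let $c$ be the largest element of $\{\rep a,\rep b\}$ for which $\overline y\in\overline T_c\otimes\Cp^\flat$. Let
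\[
\gamma:\overline T_c\to\F\otimes\overline\F_p,\qquad\gamma(\xi)=\overline H(\xi)_c.
\]
By Theorem~\ref{thm:HT} and the choice of $c$, we have $\overline y\notin\ker(\gamma)\otimes\Cp^\flat$.

\begin{definition}
Write $\overline y=\sum_j\xi_j\otimes y_j$, where $(\xi_j)$ is an $\F_p$-basis of $\overline T_c$. For $n\in\Z$, put
\[
\ell_n=\ord_\pi\Big(\sum_j\sigma^n(\gamma(\xi_j))\,y_j\Big).
\]
Here $\ord_\pi$ is the valuation on $\F\otimes\Cp^\flat$ coming from the second factor, with $\ord_\pi(\pi)=1$.
\end{definition}

By Theorem~\ref{thm:HT}, $\sigma^2\gamma\in\F^\times\gamma$, and $\sigma\gamma\in\F^\times\gamma$ in case (III). So $\ell_n$ depends only on the parity of $n$, and it is constant in case (III). We put $\ell^\sharp=\ell_0$ and $\ell^\flat=\ell_1$.

\begin{theorem}\label{thm:main}
At least one of $\ell^\sharp$ and $\ell^\flat$ is finite. There are $\mu\in\Z$ and $\varepsilon>0$ such that the following hold for $n\gg0$.
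\begin{enumerate}
\item If $\ell_n\neq\infty$, then $\mu(\Theta_n(f))=\mu$ and $\lambda(\Theta_n(f))=c\,\phi(p^n)+\ell_n$.
\item If $\ell_n=\infty$, then $\mu(\Theta_n(f))>\mu$ or $\lambda(\Theta_n(f))\ge(c+\varepsilon)\phi(p^n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The vectors $(y'_j)$ with $\sum_j\sigma^n(\gamma(\xi_j))y_j'=0$ for all $n$ form a $\Cp^\flat$-subspace stable under Frobenius. This subspace is therefore defined over $\F_p$, so it equals $\ker(\gamma)\otimes\Cp^\flat$. This proves the first assertion.

\emph{A recursion.} Let $x=\sum\xi'_j\otimes x_j$ be any element of $\pi^h\NN\subset T\otimes\Ainf$. Put $Y_n=x(\vp^{n+1}\be)=\sum\vp^{n+1}(\xi'_j)x_j$. For $n\ge1$, applying $\theta\vp^{-n}$ gives
\begin{equation}\label{eq:value}
Y_{n-1}(\zeta_{p^n}-1)=0,\qquad Y_n(\zeta_{p^n}-1)=\sum H(\xi'_j)\,\theta(\vp^{-n}x_j)\in\cO\otimes p^{s_0}\cO_{\Cp}.
\end{equation}
Let $P_n=(1-\Phi_n/p)A_n(x)$. This is the multiple of $\omega_{n-1}$ in $K[\pi]/\omega_n$ that agrees with $Y_n$ at $\zeta_{p^n}-1$. As $\omega_{n-1}(\zeta_{p^n}-1)=\zeta_p-1$ has valuation $s_0$, \eqref{eq:value} shows that $P_n$ is integral.

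We have $Y_n=a_pY_{n-1}-\epsilon(p)p^hY_{n-2}$. By \eqref{eq:value}, $Y_{n-2}\equiv p^{-1}\Phi_{n-1}Y_{n-2}\bmod\omega_{n-1}$ for $n\ge2$. Hence
\begin{equation}\label{eq:three}
A_n(x)=P_n+\frac{a_p}p\,\Phi_nA_{n-1}(x)-\epsilon(p)p^{h-2}\,\Phi_n\Phi_{n-1}A_{n-2}(x),\qquad n\ge2.
\end{equation}
Since $x\in\pi\NN$, we also have $A_0(x)=0$ and $A_1(x)=P_1$. As $r\ge1$ and $h\ge2$, every $A_n(x)$ is integral. Since $y\in\NN'$ and $A_n\psi=\psi A_{n+1}$, every $A_n(y)$ is integral as well.

\emph{Reduction modulo $\varpi$.} Now take $x=\pi^hy$. Under the identification $\cO_{\Cp}/p=\cO_{\Cp^\flat}/p^\flat$, the image of $Y_n(\zeta_{p^n}-1)$ in $\mathcal C$ is
\[
\sum_j\overline H(\xi_j)(\pi^hy_j)^{1/p^n}\equiv p^c\sum_j\gamma(\xi_j)(\pi^hy_j)^{1/p^n}.
\]
The congruence is modulo terms of valuation at least $c+2\varepsilon$, for some $\varepsilon>0$ independent of $n$. Since $\pi$ has valuation $p/(p-1)$ in $\Cp^\flat$, the last sum has valuation $(\ell_n+h)/\phi(p^n)$.

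It follows that $\ord_\pi\overline P_n\ge c\,\phi(p^n)$ for all $n\ge1$. For $n\gg0$, this order is $c\,\phi(p^n)+\ell_n+h$ if $\ell_n$ is finite, and at least $(c+2\varepsilon)\phi(p^n)$ otherwise.

As $c<p/(p-1)$, we may assume that $1+c/p\ge c+2\varepsilon$. We have $\overline\Phi_n=\pi^{\phi(p^n)}$. By induction, $\overline{A_n(x)}$ has order at least $c\,\phi(p^n)$, and the last two terms of \eqref{eq:three} have order at least $(1+c/p)\phi(p^n)$. So the statements just made about $\overline P_n$ also hold for $\overline{A_n(x)}=\pi^h\overline{A_n(y)}$. The theorem now follows from Lemmas~\ref{lem:add} and \ref{lem:zeta}, with $\mu=\ord_\varpi(C)$.
\end{proof}

\section{Mazur--Tate elements of congruent modular forms}\label{sec:cong}

We deduce Theorem~\ref{thmB} by comparing modular symbols modulo $\varpi$. As in \cite{PW,GL1}, the comparison rests on multiplicity one at level $Np$. The descent to that level adapts an argument of Pa\v sk\=unas \cite{Pas} about smooth representations of $\mathrm{GL}_2(\Q_p)$.

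\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $h_g=k_g-1$, and write $I(j)=\omega_2^j\oplus\omega_2^{pj}$, where $\omega_2$ is a fundamental character of level two. By \cite[Theorem~2.6]{Edi}, $\overline\rho_f\cong\overline\rho_g$ is irreducible on $G_{\Q_p}$ and restricts to $I(h_g)$ on inertia. In particular \textbf{(na)} holds and $k\equiv k_g\bmod p-1$.

Let $\pm$ be the sign of $(-1)^i$. Evaluate the values of $\vp_f^\pm$ at $(0,1)$, divide by the largest possible power $\varpi^{\mu_0}$, and reduce. For $e\gg0$ this gives a nonzero $\F$-valued symbol $\bs$ of weight two, level $Np^e$ and character $\epsilon\omega^{k-2}$, with eigenvalues $a_l(f)$ for $l\ne p$. Let $\bu=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$, and put
\[
\bs_e'=\bs\big|\begin{psmallmatrix}1&0\\0&p^e\end{psmallmatrix},\qquad\bs_e=\bs'_e|(\bu-1)^{j_e},
\]
where $j_e<p^e$ is maximal such that $\bs_e\neq0$.

By the Iwahori decomposition modulo $p^e$, the span of the $\bs'_e|\bu^x$ is stable under $\Gamma_1(Np)$, which acts on it through a $p$-group. Its only $\bu$-invariant line is $\F\bs_e$, so $\bs_e$ has level $\Gamma_1(Np)$. The maximality of $j_e$ gives
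\begin{equation}\label{eq:twist}
\bs'_e|(\bu^x-1)^{j_e}=x^{j_e}\bs_e\qquad(x\in\Z_p^\times).
\end{equation}
The usual computation for twists then shows that $\bs_e$ has eigenvalues $l^{j_e}a_l(f)$, character $\epsilon\omega^{k-2+2j_e}$ and sign $\pm(-1)^{j_e}$.

A locally irreducible representation arising in weight two and level $Np$ restricts on inertia to $I(h')$ with $1\le h'\le p-1$ \cite[Lemma~4.10]{PW}. Thus $I(h_g+(p+1)j_e)\cong I(h')$, which forces $j_e\equiv0$ or $2-k_g\bmod p-1$. In either case $\omega^{k-2+2j_e}\ne1$.

We have $j_{e+1}=pj_e+j'$ with $0\le j'\le p-1$, and $\bs_{e+1}=\bs_e|\begin{psmallmatrix}1&0\\0&p\end{psmallmatrix}(\bu-1)^{j'}$. If $j'=0$, then $\bs_{e+1}$ is fixed by both the upper and the lower unipotent subgroup of $\mathrm{SL}_2(\F_p)$. This is impossible, as its character at $p$ is nontrivial. If $j'=p-1$, then $\bs_{e+1}=\bs_e|U_p$, and otherwise $\bs_e|U_p=0$.

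By local irreducibility, $U_p$ is nilpotent on each $\bs_e$. So $1\le j'\le p-2$ for infinitely many $e$, and each time $j_e$ passes from one of its two classes modulo $p-1$ to the other. We can therefore fix $e$ with $j=j_e\equiv0\bmod p-1$ and $\bs_e|U_p=0$.

Now $\bs_e$ has sign $\pm$ and the same Hecke eigenvalues as $g$ modulo $\varpi$. At level $Np$, such symbols form a line, spanned by the reduction of $\vp_g^\pm$ evaluated at $(0,1)$; see \cite[Theorem~9.2]{Edi} and \cite[\S4.2]{GL1}. Using \eqref{eq:twist} for $x\in\mu_{p-1}$, we obtain
\[
\big((1+\pi)^{-p^n}-1\big)^j\,\varpi^{-\mu_0}A_{n+e}(f)\equiv C\,\frac{\omega_{n+e}}{\omega_n}A_n(g)\mod(\varpi,\omega_{n+e})
\]
for a unit $C$. By \cite[\S3.2]{GL1}, for $n\gg0$ we have $\mu(\Theta_n(g))=0$ and \eqref{eq:GL} holds for $g$. Hence $\mu(\Theta_{n+e}(f))=\mu_0$ and
\begin{equation}\label{eq:compare}
\lambda(\Theta_{n+e}(f))=(p^e-1-j)p^n+\lambda(\Theta_n(g)).
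\end{equation}

By \eqref{eq:GL}, $\lambda(\Theta_n(g))-h_gp^n/(p+1)$ depends only on the parity of $n\gg0$. Comparing \eqref{eq:compare} with Theorem~\ref{thm:main} along one parity gives
\[
p^{e-1}c=\frac{p^e-1-j}{p-1}+\frac{h_g}{p^2-1}\equiv\frac{h_g}{p^2-1}\mod\Z.
\]
Recall that $(p^2-1)c\in\Z$ and $c\in[s_0,s_0+1)$. So $c=ph_g/(p^2-1)$ if $e$ is even, and $c=1+h_g/(p^2-1)$ if $e$ is odd. Equation \eqref{eq:compare} becomes the first formula of the theorem in the former case and the second in the latter.

Finally, in case (II) we have $\{\rep a,\rep{pa}\}=\{c,\rep{pc}\}$, which consists of these two values. If $p\nmid m(m+h)$, then $t<r<t+1$, so $c$ is the larger one.
\end{proof}

\section{Regular slopes and examples}

\subsection{The size of the exceptional set}
\begin{proposition}\label{prop:size}
The slopes $r>0$ for which $(k,r)$ is not regular are covered by $O(k/p^2+\log k)$ intervals of length one. The implied constant is absolute.
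\end{proposition}
\begin{proof}
By (I), we may assume that $p\ge5$ and $h\ge p+1$. Regard $a$ and $d$ as functions of a real variable $m\in[0,h/(p-1))$, and put
\[
\varrho(m)=2v(\fl{pd}!)-v(\fl{pm}!)-v(\fl{m+h}!).
\]
This step function starts at $h/(p+1)+O(\log k)$ and ends at $0$. It rises only where $d\in\Z$. It falls only where $m\in\Z$, and then by at most $1+v(m)+v(m+h)$.

Suppose that $d\notin\Z$. Since $v(\fl{px}!)=\fl x+v(\fl x!)$, we have $\varrho(m)=t$ if $(p-1)a\in\Z$. If $m$ is a positive integer, the same identity shows that the interval in (II) is $(\varrho(m),\varrho(m^-))$.

It suffices to consider $0<r\le\varrho(0)$. There is an integer $m\ge1$ with $\varrho(m)<r\le\varrho(m^-)$. Suppose that $m-1$ and $m$ both give non-resonant values of $a$. Then $\fl d$ is constant on $[m-1,m]$, so \eqref{eq:nr} holds throughout this interval, and $(p-1)a=d-m$ takes an integer value inside it. Thus (II) applies if $r<\varrho(m^-)$, and (III) applies if $r=\varrho(m^-)$.

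It remains to sum $1+v(m)+v(m+h)$ over the other $m$. The sum of $v(m)+v(m+h)$ over all $m\ge1$ in our range is $O(k/p^2+\log k)$. Failure of \eqref{eq:nr} at $u$ requires $(p-3)|d-u|<2v(u)+3$. This allows $O(1+v(u))$ integers $m$, and it forces $u$ to lie within $O(\log k)$ of $[\frac h{p+1},\frac h{p-1}]$. Summing over these $u$ again gives $O(k/p^2+\log k)$.
\end{proof}

\subsection{Comparison with numerical data}
The last column of the following table is taken from \cite[Tables 3 and 4]{GL1}. In the row of type (II) we have $m=1$, $a=5/8$, $d=7/2$ and $t=2$.

\begin{center}
\begin{tabular}{|ccc|cc|ccc|}
\hline
$p$&$k$&$r$&case&$c$&$n$&$\fl{c\,\phi(p^n)}$&$\lambda(\Theta_n)$\\\hline
5&16&3&(I)&$9/8$&4&562&562\\
5&20&2&(II)&$5/8$&4&312&312\\
5&28&$\infty$&(I)&$5/8$&4&312&312\\
7&15&$\infty$&(I)&$25/24$&3&306&306\\
7&22&$\infty$&(I)&$17/16$&3&312&312\\
7&29&$\infty$&(I)&$13/12$&3&318&318\\
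7&36&$\infty$&(I)&$53/48$&3&324&324\\
7&51&$\infty$&(I)&$7/24$&3&85&85\\\hline
\end{tabular}
\end{center}

\end{document}
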